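# Optimal Constraint Violation in Distributed Online Convex Optimization with Time-Varying Coupled Inequality Constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** A network of agents must minimize time-varying convex costs under time-varying coupled inequality constraints that are revealed only after each decision. We study how small the cumulative constraint violation can be when the regret has optimal order and Slater's condition is not assumed. Let $T$ be the horizon, $p$ the total dimension, $B$ a bound on the variation of the comparator, and $\ell=\log(2+T/(1+B))$. We give distributed algorithms with regret $O(\sqrt{T(1+B)})$. Their violation is $O(\sqrt{T(1+B)\ell})$ in arbitrary dimension, $O((1+B)\ell^2)$ in fixed dimension, and $O((\log T)^{(p-1)/(p+1)})$ in fixed dimension with static comparators. We prove that all three rates are optimal up to constant factors, the second for $B\ge1$. To our knowledge, earlier violation bounds for convex costs with optimal regret were polynomial in $T$ for every $p\ge2$, even for one agent.

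## I. Introduction

Let $n$ agents be connected by a time-varying directed graph. At time $t$, agent $i$ picks $x_{i,t}$ from a compact convex set $X_i\subset\mathbb R^{p_i}$. It then learns values and subgradients at $x_{i,t}$ of its convex cost $f_{i,t}$, regularizer $r_{i,t}$ and constraint function $g_{i,t}:X_i\to\mathbb R^m$, and exchanges messages with its neighbors. Write $X=X_1\times\dots\times X_n\subset\mathbb R^p$ and
$$f_t(x)=\sum_{i=1}^n(f_{i,t}+r_{i,t})(x_i),\qquad g_t(x)=\sum_{i=1}^ng_{i,t}(x_i).$$
The agents aim to minimize $f_t$ subject to $g_t\le0$. A sequence $\mathbf y=(y_1,\dots,y_T)$ in $X$ is *feasible* if $g_t(y_t)\le0$ for all $t$, and we assume that one exists. Performance is measured by the regret against a feasible $\mathbf y$ and by the cumulative violation:
$$\mathrm{Reg}_T(\mathbf y)=\sum_{t=1}^T\big(f_t(x_t)-f_t(y_t)\big),\qquad \mathrm{CV}_T=\sum_{t=1}^T\|[g_t(x_t)]_+\|.$$
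Given dynamic mappings $\Phi_{i,t}:X_i\to X_i$, for instance identities, the variation of $\mathbf y$ is
$$V_\Phi(\mathbf y)=\sum_{t=1}^{T-1}\sum_{i=1}^n\|y_{i,t+1}-\Phi_{i,t+1}(y_{i,t})\|.$$
Let $V^*_\Phi$ be its minimum over feasible sequences.

This problem was posed by Yi, Li, Xie and Johansson [1]. For $c\in(0,1)$, the optimal sequence $\mathbf x^*$, and the best choice of its second parameter, their Theorem 1 gives
$$\mathrm{Reg}_T(\mathbf x^*)=O\big(T^{1-c}+T^c(1+V_\Phi(\mathbf x^*))\big),\qquad \Big\|\Big[\sum_tg_t(x_t)\Big]_+\Big\|=O\Big(T^{1-c/2}+\sqrt{TV^*_\Phi}\Big).\tag{1}$$
For static comparators this means regret $O(\sqrt T)$ and violation $O(T^{3/4})$. The violation measure in (1) is at most $\mathrm{CV}_T$. Our upper bounds are for $\mathrm{CV}_T$, and our lower bounds hold for both measures.

### A. Motivating Example

Suppose that $n$ charging stations share $m$ power lines. Each station commits to its load before prices and line capacities are known, and spare capacity in one slot does not undo an overload in another. The hardware fixes $p$, while $T$ grows. The operator wants to know how much total overload is the unavoidable price of near-optimal cost.

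### B. Literature Review

For one agent, long-term constraints were studied in [2], squared violations in [3], and time-varying constraints under Slater's condition in [4]. Without that condition, and with static regret $O(\sqrt T)$, the violation $O(T^{3/4})$ of [5] was lowered to $O(\sqrt T\log T)$ by Sinha and Vaze [6]; see also [7]. They also proved an $\Omega(\sqrt T)$ lower bound for $p\ge T$. Smaller violation was obtained in [8] at the cost of larger regret.

In fixed dimension, gradient descent with projection onto all past constraints [9] has violation $O(T^{1/3})$ for $p=2$ [10]. Sarkar and Sinha [11] proved $O(\sqrt T)$ for every fixed $p$, and $O(\log T)$ for strongly convex costs. They also proved the lower bound $\Omega((\log T)^{(p-1)/(p+1)}/\log\log T)$. For convex costs, that algorithm can have violation $\Omega(T^{(p-1)/(2p)})$ [12]. Convex body chasing is applied to nested feasible sets in [13]. Dynamic comparators are treated in [14], and even without constraints they force regret $\Omega(\sqrt{T(1+B)})$ [15].

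For networks, [16], [17] obtain violation $O(T^{3/4})$ in related models. The paper [18] reports $O(\sqrt T)$ when agents exchange estimates of the whole decision vector and the multipliers are confined to a bounded set.

### C. Main Contributions

1) We give a mirror descent method that communicates only constraint values. It has optimal dynamic regret and violation $O(\sqrt{T(1+B)\ell})$, with no dependence on $p$.

2) A Gaussian-smoothed method has the same regret and, for fixed $p$, violation $O((1+B)\ell^2)$. With other stepsizes it keeps the regret in (1) and lowers the violation to $T^{1-c}+V_\Phi^*$, up to logarithms.

3) A centroid method has optimal static regret and violation $O((\log T)^{(p-1)/(p+1)})$, for convex and for strongly convex costs.

4) We prove matching lower bounds. In particular, the dimension-free static rate is $\sqrt{T\log T}$, not $\sqrt T$, and the $\log\log T$ in [11] can be removed.

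**Table I.** Orders of regret and violation without Slater's condition.

| Reference | Setting | Regret | Violation |
|---|---|---|---|
| [1] | network, any $p$, static | $\sqrt T$ | $T^{3/4}$ |
| [6], [7] | one agent, any $p$, static | $\sqrt T$ | $\sqrt T\log T$ |
| [11] | one agent, fixed $p$, static | $\sqrt T$ | $\sqrt T$ |
| [10] | one agent, $p=2$, static | $\sqrt T$ | $T^{1/3}$ |
| Theorem 1 | network, any $p$, dynamic | $\sqrt{T(1+B)}$ | $\sqrt{T(1+B)\ell}$ |
| Theorem 1 | network, fixed $p$, dynamic | $\sqrt{T(1+B)}$ | $(1+B)\ell^2$ |
| Theorem 3 | network, fixed $p$, static | $\sqrt T$ | $(\log T)^{(p-1)/(p+1)}$ |

### D. Outline

Section II lists the assumptions and tools, Section III the algorithms, and Section IV the bounds. Section V concludes. All proofs are in the Appendix.

**Notations:** $\|\cdot\|$ is the Euclidean or induced norm, $[\cdot]_+$ is the componentwise positive part, and $[n]=\{1,\dots,n\}$. Vector inequalities are componentwise.

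## II. Preliminaries

### A. Graph Theory

**Assumption 1.** For some $\iota\ge1$, the union of any $\iota$ consecutive graphs is strongly connected.

Suppose that agents forward what they receive. A message then reaches at least one new agent every $\iota$ steps. So data observed at time $t$ are known to everyone before time $t+H$, where $H=(n-1)\iota+1$.

### B. Subgradients

Let $a_t=\mathrm{col}(a_{1,t},\dots,a_{n,t})$ and $J_t=[J_{1,t},\dots,J_{n,t}]$ be the observed subgradients of $f_t$ and $g_t$ at $x_t$.

**Assumption 2.** The diameter of $X$ is at most 1. At every point of $X$, the functions $f_t$ and $g_t$ have subgradients of norm at most 1, and these are the ones observed.

This is Assumption 2 of [1] after rescaling, so the scale must be known. For diameter $D$ and subgradient bound $G$, multiply our regret and $\mathrm{CV}_T$ bounds by $GD$ and measure variation in units of $D$. Note that $|\mathrm{Reg}_T|\le T$. Define
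$$C_t=\{y\in X:\ g_t(x_t)+J_t(y-x_t)\le0\},\qquad v_t=\mathrm{dist}(x_t,C_t).$$
The set $C_t$ contains every $y\in X$ with $g_t(y)\le0$. Since $g_t(x_t)\le J_t(x_t-y)$ for $y\in C_t$,
$$\|[g_t(x_t)]_+\|\le v_t\le1.\tag{2}$$

### C. Bregman Divergence

Let $\psi_i$ be differentiable and 1-strongly convex on $X_i$. Put $\mathcal D_i(y,x)=\psi_i(y)-\psi_i(x)-\langle\nabla\psi_i(x),y-x\rangle$ and $\mathcal D=\sum_i\mathcal D_i$. The next assumption follows from those of [1].

**Assumption 3.** For some $K\ge3$, we have $\mathcal D\le K$ and each $\mathcal D_i(\cdot,x)$ is $K$-Lipschitz. Moreover, $\mathcal D_i(\Phi_{i,t}(y),\Phi_{i,t}(x))\le\mathcal D_i(y,x)$.

Algorithm 2 uses the Euclidean case instead, with $K=3$.

**Assumption 4.** The mappings $\Phi_{i,t}$ are 1-Lipschitz and known to all agents.

### D. Gaussian and Log-Concave Measures

Let $Z$ and $\zeta$ be standard Gaussian in $\mathbb R^p$ and $\mathbb R$. We use four known facts.

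- **(F1)** For $\kappa\ge1$, each of $\Pr(\zeta>\kappa)$, $\mathbb E[\zeta-\kappa]_+$ and $\mathbb E[\|Z\|-\sqrt p-\kappa]_+$ is at most $e^{-\kappa^2/2}$. For Lipschitz $h$, $\mathbb E\nabla h(Z)=\mathbb E(h(Z)Z)$.
- **(F2)** (Sudakov–Fernique [19].) Let $b,\phi,\phi'$ be continuous on a compact set, with $\|\phi(y)-\phi(z)\|\le\|\phi'(y)-\phi'(z)\|$. Then $\mathbb E\max(b+\langle Z,\phi\rangle)\le\mathbb E\max(b+\langle Z,\phi'\rangle)$.
- **(F3)** ([20].) Marginals of a log-concave density are log-concave. Under such a density, a closed halfspace containing the mean has probability at least $1/e$, and every linear functional $\xi$ satisfies $\mathbb E\xi^2\le16(\mathbb E|\xi|)^2$.
- **(F4)** ([21].) If $e^{-\phi}$ is a density on $\mathbb R^k$ with $\phi$ convex, then $\mathbb E\phi\le\inf\phi+k$.

## III. Distributed Online Algorithms

As in learning with delays [22], we run $H$ independent copies of each algorithm. Copy $k\in[H]$ acts at times $k,k+H,k+2H,\dots$. When a copy acts, the feedback from its earlier steps has reached every agent.

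In this section and in Section IV-A we describe one copy and number its steps $t=1,2,\dots$. Let $\bar\Phi_{t+1}$ be the composition of the $H$ mappings between steps $t$ and $t+1$. Let $\nu_t$ be the part of $V_\Phi(\mathbf y)$ accumulated in that interval, so $\sum_t\nu_t\le V_\Phi(\mathbf y)$. Applying Assumption 3 or Assumption 4 $H$ times gives, respectively,
$$\mathcal D(y_{t+1},\bar\Phi_{t+1}(x))\le\mathcal D(y_t,x)+K\nu_t,\qquad \|y_{t+1}-\bar\Phi_{t+1}(y_t)\|\le\nu_t.\tag{3}$$

Algorithms 1 and 2 take a number $B\ge0$ and nondecreasing inverse stepsizes $\lambda_t>0$. Each produces a violation score $u_t\in[0,1]$.

**Algorithm 1 (mirror descent).** Start at any $x_1\in X$. After step $t$, the agents forward the values $g_{i,t}(x_{i,t})$. Agent $i$ computes $q_t=[g_t(x_t)]_+$, $u_t=\|q_t\|^2/4$, and
$$\tilde x_{i,t}=\arg\min_{x\in X_i}\Big\{\Big\langle \frac{a_{i,t}}{\lambda_t}+\frac12J_{i,t}^\top q_t,\,x\Big\rangle+\mathcal D_i(x,x_{i,t})\Big\},\qquad x_{i,t+1}=\bar\Phi_{i,t+1}(\tilde x_{i,t}).$$

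**Remark 1.** This is dynamic mirror descent [23] with a constraint step that the stepsize does not damp, similar to the feasibility steps of [24]. As in [1], costs, subgradients, decisions and mappings are not transmitted. A message holds up to $nH$ vectors in $\mathbb R^m$, whereas in [1] it holds one.

In the next two algorithms the agents also forward $a_{i,t}$ and $J_{i,t}$. All agents compute the same $x_t$, and each applies its own block.

**Algorithm 2 (Gaussian smoothing).** Put
$$\kappa_t=2\sqrt{\log(2+t/(1+B))},\qquad\rho_t=\sqrt p+\kappa_t,\qquad L_t=2\kappa_t\rho_t.$$
For $\mathbf y\in\mathcal Y_t=C_1\times\dots\times C_{t-1}\times X$, let
$$R_t(\mathbf y)=\sum_{s<t}\langle a_s,x_s-y_s\rangle,\qquad V_t(\mathbf y)=\sum_{s<t}\|y_{s+1}-\bar\Phi_{s+1}(y_s)\|,$$
and define
$$U_t(\lambda,x)=\mathbb E\max_{\mathbf y\in\mathcal Y_t}\Big\{R_t(\mathbf y)+\lambda\Big(\frac12\|y_t-x\|^2+\frac{\langle Z,y_t\rangle}{\rho_t}-2V_t(\mathbf y)\Big)\Big\}.$$
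Play $x_t=\arg\min_{x\in\mathbb R^p}U_t(\lambda_t,x)$, which lies in $X$ by Appendix A. Set $u_t=v_t^2/4+v_t/L_t$.

**Algorithm 3 (centroid).** Suppose that every $f_t$ is $\mu$-strongly convex, where $\mu\in[0,1]$ and $\mu=0$ means convex. Let $\lambda_t=16\sqrt t$ if $\mu=0$, and $\lambda_t=16+\mu(t-1)$ otherwise. Work in the affine hull of $X$. Start with $S_1=X$ and $\Gamma_1(y)=8\|y-x_0\|^2$ for any $x_0\in X$. At step $t$, play
$$x_t=\frac{\mathbb E(\tau y)}{\mathbb E\tau},\qquad\text{where }(y,\tau)\text{ has density proportional to }\tau^pe^{-\tau\Gamma_t(y)}\text{ on }S_t\times(0,\tfrac1{64}].$$
Then update
$$S_{t+1}=\{y\in S_t:\mathrm{dist}(y,C_t)\le t^{-2}\},$$
$$\Gamma_{t+1}(y)=\Gamma_t(y)+\langle a_t,y-x_t\rangle+\frac{256}{\lambda_t}+\frac{\lambda_{t+1}-\lambda_t}2\|y-x_t\|^2.$$

**Remark 2.** Algorithm 2 adapts the Steiner point method for chasing convex bodies [25], [26] and the smoothing view of regret in [27]. Algorithm 3 combines the classical center-of-gravity method with the average over learning rates $\tau$ used by Squint [28]. Both require exact integrals, and we make no claim about their computational cost.

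## IV. Regret and Constraint Violation Bounds

### A. Preliminary Results

The first lemma is the usual dynamic regret bound with an additional term on the left. It says that each violation earns regret credit.

**Lemma 1.** Suppose Assumptions 1 and 2 hold. Consider $T$ steps of one copy of Algorithm 1 under Assumption 3, or of Algorithm 2 under Assumption 4. For any nondecreasing $\lambda_t>0$ and any feasible $\mathbf y$,
$$\mathrm{Reg}_T(\mathbf y)+\sum_{t=1}^T\lambda_tu_t\le K\lambda_T\big(1+B+V_\Phi(\mathbf y)\big)+\sum_{t=1}^T\frac1{\lambda_t}.\tag{4}$$

*Proof.* See Appendix A.

**Lemma 2.** Suppose Assumptions 1 and 2 hold. Consider $T$ steps of one copy of Algorithm 3, and let $y^*\in X$ satisfy all their constraints. Then $x_t\notin S_{t+1}$ for at most $10p\log(eT)$ steps. The regret against $y^*$ is at most $A_T+256p\log(eT)$, where $A_T=45\sqrt T$ if $\mu=0$ and $A_T=25+256\mu^{-1}\log(eT)$ otherwise.

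*Proof.* See Appendix B.

The last lemma extends the planar area and perimeter estimate of [10] to all dimensions.

**Lemma 3.** Let $S_1\supseteq S_2\supseteq\cdots$ be nonempty compact convex subsets of $\mathbb R^p$ of diameter at most 1, and let $x_t\in S_t$. Then $\sum_t\mathrm{dist}(x_t,S_{t+1})^{(p+1)/2}\le p\,2^{p+1}$.

*Proof.* See Appendix C.

### B. Dynamic Regret and Constraint Violation Bounds

We spend the credit in (4) on smaller steps. With $W=2K(1+B)$ and $\bar\lambda_t=\sqrt{1+t/W}$, each copy uses
$$\lambda_1=\bar\lambda_1,\qquad\lambda_{t+1}=\max\Big\{\bar\lambda_{t+1},\ \lambda_t\Big(1+\frac{u_t}{2W}\Big)\Big\}.\tag{5}$$
Exponential dependence on past violation appears in a different form in the Lyapunov function of [6]. From here on, $T$ is the horizon of the whole network and $\ell=\log(2+T/(1+B))$.

**Theorem 1.** Under the assumptions of Lemma 1, run Algorithm 1 or 2 with (5). For any $T$ and any feasible $\mathbf y$ with $V_\Phi(\mathbf y)\le B$,
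$$\mathrm{Reg}_T(\mathbf y)\le4\sqrt{HWT}.$$
If such a $\mathbf y$ exists, then
$$\sum_{t=1}^T\|[g_t(x_t)]_+\|^2\le20HW\ell,\qquad\mathrm{CV}_T\le\sqrt{20HWT\ell},$$
and Algorithm 2 also satisfies
$$\mathrm{CV}_T\le20HW\ell^{3/2}\big(\sqrt p+2\sqrt\ell\big).$$

*Proof.* See Appendix D.

**Remark 3.** Suppose that $V_\Phi(\mathbf x^*)\le B=T^\nu$ with $\nu<1$. The best regret in (1) is $T^{(1+\nu)/2}$, and it comes with violation $T^{(3+\nu)/4}$. Theorem 1 has the same regret, with violation $T^{(1+\nu)/2}\sqrt{\log T}$ in any dimension and $T^\nu\log^2T$ in fixed dimension.

The next result has the form of (1) and needs no bound on the variation.

**Theorem 2.** Under the assumptions of Lemma 1, run Algorithm 1 or 2 with $B=0$ and $\lambda_t=t^c$, $c\in(0,1)$. For any $T\ge2$ and any feasible $\mathbf y$,
$$\mathrm{Reg}_T(\mathbf y)=O\big(T^{1-c}+T^c(1+V_\Phi(\mathbf y))\big),\qquad\mathrm{CV}_T=O\Big(T^{1-c/2}+\sqrt{TV_\Phi^*}\Big).$$
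Algorithm 2 also satisfies
$$\mathrm{CV}_T=O\Big(\sqrt{(p+\log T)\log T}\,\big(T^{1-c}+V^*_\Phi\log T\big)\Big).$$
The constants depend only on $c$, $K$ and $H$.

*Proof.* See Appendix E.

### C. Static Regret and Constraint Violation Bounds

With $B=0$ and identity mappings, Theorem 1 gives static regret $O(\sqrt T)$ and violation $O(\sqrt{T\log T})$. In fixed dimension much more is true.

**Theorem 3.** Suppose Assumptions 1 and 2 hold and some $y^*\in X$ satisfies $g_t(y^*)\le0$ for all $t\le T$. Then Algorithm 3 satisfies
$$\mathrm{CV}_T\le H\Big(2+8\big(10p\log(eT)\big)^{\frac{p-1}{p+1}}\Big).$$
Its regret against every such $y^*$ is at most $45\sqrt{HT}+256Hp\log(eT)$ if $\mu=0$. If $\mu>0$, it is at most $H\big(25+256(p+\mu^{-1})\log(eT)\big)$.

*Proof.* See Appendix F.

### D. Lower Bounds

Take $n=m=1$ and identity mappings. In every instance below, the constraints are affine and one point satisfies all of them. Assumption 2 holds with 1 replaced by 3 in (a) and (b), and by a constant depending on $p$ in (c). Rescaling therefore changes only constant factors.

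**Theorem 4.** Let $R\ge1$, and let $P,b,d,N$ be positive integers. Consider any algorithm whose regret is at most $R$, on all such instances, against every feasible comparator of variation at most $B$. In each case below, some instance forces the stated bound.

(a) If $B\ge2(b-1)$, $p\ge P+d$, $T\ge2Pbd$ and $T\ge2\cdot32^PR$, then $\sum_tg_t(x_t)\ge Pb\sqrt d/2$.

(b) If $B\ge2b-1$, $P\ge16$ and $T\ge16^P\max\{R,b\}$, then $\sum_tg_t(x_t)\ge bP^2/16$, already for $p=1$.

(c) If $B=0$, $p\ge2$ and $T\ge8pR\cdot64^{N^{p+1}}$, then $\sum_tg_t(x_t)\ge N^{p-1}/2$, even with strongly convex costs.

For randomized algorithms the same holds in expectation.

*Proof.* See Appendix G.

Fix a sufficiently large absolute constant $C_0$. Consider the algorithms with regret at most $C_0\sqrt{T(1+B)}$ against feasible comparators of variation at most $B$. Let $\mathcal C(p,T,B)$ be the smallest worst-case $\mathrm{CV}_T$ of such an algorithm, over instances that have such a comparator.

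**Corollary 1.** Let $T/(1+B)$ be sufficiently large.

1. If $p\ge T$, then $\mathcal C=\Theta(\sqrt{T(1+B)\ell})$.
2. If $B\ge1$ and $p\le\ell$, then $\mathcal C=\Theta(B\ell^2)$.
3. If $B=0$ and $p\ge2$ is fixed, then $\mathcal C=\Theta((\log T)^{(p-1)/(p+1)})$ as $T\to\infty$.
4. If $p\ge\ell$, then $\mathcal C=\Omega(Q)$ and $\mathcal C=O(Q\sqrt\ell)$, where $Q=\min\{\sqrt p(1+B)\ell,\sqrt{T(1+B)\ell}\}$.

*Proof.* The upper bounds are Theorems 1 and 3. For the lower bounds take $P=\lfloor\ell/20\rfloor$. Items 1 and 4 follow from Theorem 4(a) with $b=1+\lfloor B/2\rfloor$ and $d=\min\{p-P,\lfloor T/(2Pb)\rfloor\}$. Item 2 follows from (b) with $b=\lfloor(B+1)/2\rfloor$. Item 3 follows from (c) with the largest admissible $N$. ∎

**Remark 4.** Let $p\ge2$ and apply Theorem 4(a) with $P=1$ and $b$ a small multiple of $T^{1-c}$. The regret guarantee of Theorem 2 then forces violation $\Omega(\min\{\sqrt p\,T^{1-c},T^{1-c/2}\})$, even when $V^*_\Phi=0$. So the dependence on $T$ in Theorem 2 is tight up to logarithms. Taking $b$ a small multiple of $T$ shows that regret $O(\sqrt{T(1+V_\Phi(\mathbf y))})$ for all feasible $\mathbf y$ at once forces linear violation. Hence the input $B$ in Theorem 1 cannot be dropped.

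## V. Conclusion

We determined the optimal order of the constraint violation in high dimension, in fixed dimension with static comparators, and in low dimension with $B\ge1$. For $\ell\ll p\ll T$ our bounds can differ by a factor $\sqrt\ell$. For $B<1$ and $p<\ell$, we have the exact order only when $B=0$ and $p$ is fixed. We have not optimized the dependence on the network. It is also open whether the polylogarithmic rates can be reached when agents exchange only constraint values.

## Appendix

### A. Proof of Lemma 1

**(i) Algorithm 1.** Let $d_t=a_t/\lambda_t+J_t^\top q_t/2$. Optimality of $\tilde x_t$ and strong convexity give
$$\langle d_t,x_t-y_t\rangle\le\mathcal D(y_t,x_t)-\mathcal D(y_t,\tilde x_t)+\tfrac12\|d_t\|^2.$$
Here $\frac12\|d_t\|^2\le\lambda_t^{-2}+\|q_t\|^2/4$. Convexity and feasibility give
$$q_t^\top J_t(x_t-y_t)\ge q_t^\top(g_t(x_t)-g_t(y_t))\ge\|q_t\|^2.$$
Hence
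$$f_t(x_t)-f_t(y_t)+\lambda_tu_t\le\lambda_t\big(\mathcal D(y_t,x_t)-\mathcal D(y_t,\tilde x_t)\big)+1/\lambda_t.$$
For $t<T$, (3) gives $\mathcal D(y_t,\tilde x_t)\ge\mathcal D(y_{t+1},x_{t+1})-K\nu_t$. Summing over $t$, with $0\le\mathcal D\le K$ and $\lambda_t$ nondecreasing, proves (4).

**(ii) Algorithm 2.** Put $\varepsilon_t=e^{-\kappa_t^2/2}=(2+t/(1+B))^{-2}$, so that $\sum_t\varepsilon_t\le(1+B)/2$. Fix $t$, and drop the index from $\lambda_t,\rho_t,\kappa_t$.

*Step 1: the decision.* Define
$$h(\theta)=\max_{\mathbf y\in\mathcal Y_t}\Big\{R_t(\mathbf y)/\lambda+\tfrac12\|y_t-x_t\|^2-2V_t(\mathbf y)+\langle\theta,y_t\rangle\Big\}.$$
This function is convex, and almost everywhere its gradient is the last component of a maximizer, so it lies in $X$. We have
$$U_t(\lambda,x)/\lambda=\tfrac12\|x\|^2-\tfrac12\|x_t\|^2+\mathbb Eh(Z/\rho+x_t-x).$$
The gradient in $x$ vanishes at $x_t$. Therefore $x_t=\mathbb E\nabla h(Z/\rho)\in X$.

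*Step 2: the constraint.* Define $h'$ like $h$, with the additional restriction $y_t\in C_t$. Then $x'=\mathbb E\nabla h'(Z/\rho)$ lies in $C_t$. The difference $\Delta=h-h'$ is nonnegative. It is 1-Lipschitz, because its gradient is a difference of two points of $X$. Let $\delta=\mathbb E\Delta(Z/\rho)$. By (F1),
$$x_t-x'=\rho\,\mathbb E(\Delta(Z/\rho)Z).$$

Choose a unit vector $e$ with $\langle e,x_t-x'\rangle=\|x_t-x'\|\ge v_t$. Put $\zeta=\langle e,Z\rangle$ and $\Lambda(\zeta)=\rho\,\mathbb E(\Delta(Z/\rho)\mid\zeta)$. The function $\Lambda$ is nonnegative and 1-Lipschitz with mean $\rho\delta$, so $\Lambda(\zeta)\le\rho\delta+|\zeta|+1$. By (F1), $\mathbb E(\zeta[\zeta-\kappa]_+)=\Pr(\zeta>\kappa)$, and therefore
$$v_t\le\mathbb E(\zeta\Lambda(\zeta))\le\kappa\rho\delta+\mathbb E\big([\zeta-\kappa]_+(\rho\delta+\zeta+1)\big)\le L_t\delta+2\varepsilon_t.$$
Since $L_t\ge2$, we get $\delta\ge v_t/L_t-\varepsilon_t$.

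*Step 3: the cost.* Let $z$ be the projection of $x_t-a_t/\lambda$ onto $C_t$. For $w\in C_t$, the projection inequality and $\|z-x_t\|\ge v_t$ give
$$\begin{aligned}\langle a_t,x_t-w\rangle+\tfrac\lambda2\|w-z\|^2&\le\tfrac\lambda2\|w-x_t\|^2+\langle a_t,x_t-z\rangle-\tfrac\lambda2\|z-x_t\|^2\\&\le\tfrac\lambda2\|w-x_t\|^2+\tfrac1\lambda-\tfrac\lambda4v_t^2.\end{aligned}$$

*Step 4: the dynamics.* Write $\bar\Phi=\bar\Phi_{t+1}$. For $\mathbf y\in\mathcal Y_{t+1}$, let $d=\|y_{t+1}-\bar\Phi(y_t)\|\le1$. Then
$$\tfrac12\|y_{t+1}-\bar\Phi(z)\|^2\le\tfrac12\|y_t-z\|^2+d,$$
$$\frac{\langle Z,y_{t+1}\rangle}{\rho_{t+1}}\le\frac{\langle Z,\bar\Phi(y_t)\rangle}{\rho_{t+1}}+d+[\|Z\|-\rho_{t+1}]_+.$$
The two terms $d$ cancel against $2V_{t+1}-2V_t=2d$. The last term has mean at most $\varepsilon_t$. By (F2), replacing $\bar\Phi(y_t)/\rho_{t+1}$ by $y_t/\rho_t$ can only increase the expected maximum. Using Step 3 with $w=y_t$, and then Step 2,
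$$\begin{aligned}U_{t+1}(\lambda,\bar\Phi(z))&\le\lambda\,\mathbb Eh'(Z/\rho)+\tfrac1\lambda-\tfrac\lambda4v_t^2+\lambda\varepsilon_t\\&\le U_t(\lambda,x_t)-\lambda u_t+\tfrac1\lambda+2\lambda\varepsilon_t.\end{aligned}\tag{6}$$

*Step 5: summation.* For $x\in X$, the coefficient of $\lambda$ in $U_t$ is at most $\frac12+\max_{y\in X}\langle Z,y\rangle/\rho_t$, whose mean is at most $\frac32$. Hence $U_1(\lambda_1,x_1)\le\frac32\lambda_1$ and
$$U_{t+1}(\lambda_{t+1},x_{t+1})\le U_{t+1}(\lambda_t,\bar\Phi(z))+\tfrac32(\lambda_{t+1}-\lambda_t).$$
Summing (6) gives, for some $x\in X$,
$$U_{T+1}(\lambda_T,x)+\sum_t\lambda_tu_t\le\lambda_T\big(\tfrac52+B\big)+\sum_t1/\lambda_t.$$
A feasible $\mathbf y$, extended by $y_{T+1}=\bar\Phi_{T+1}(y_T)$, belongs to $\mathcal Y_{T+1}$. By (3) and $\mathbb EZ=0$,
$$U_{T+1}(\lambda_T,x)\ge\mathrm{Reg}_T(\mathbf y)-2\lambda_TV_\Phi(\mathbf y).$$
This proves (4) with $K=3$. ∎

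### B. Proof of Lemma 2

All bounds increase with $p$, so we may assume that $X$ has interior points. The set $S_{t+1}$ contains $y^*+t^{-2}(X-y^*)$, so the densities are well defined. Let $\bar\tau=1/64$, $\epsilon_t=256/\lambda_t\le16$, and
$$I_t=\int_0^{\bar\tau}\!\!\int_{S_t}\tau^pe^{-\tau\Gamma_t(y)}\,dy\,d\tau.$$

*Step 1: log-concavity.* Substitute $s=\tau y$, so that $ds=\tau^pdy$. The domain of $(s,\tau)$ is convex. The function $\tau\Gamma_t(s/\tau)$ equals $\lambda_t\|s\|^2/(2\tau)$ plus a linear function, so it is convex. Thus $(s,\tau)$ is log-concave with mean $(x_t,1)\,\mathbb E\tau$. Moreover, $x_t\in S_t$.

*Step 2: a variance bound.* Let $e$ be a unit vector parallel to $a_t$, and let $s_1=\langle e,s\rangle$. Integrate out the other coordinates of $s$. By (F3), the density of $(s_1,\tau)$ is $e^{-\phi}$ with $\phi=\lambda_ts_1^2/(2\tau)+\chi$ and $\chi$ convex. By (F4) and Jensen's inequality for $\chi$,
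$$2\ge\mathbb E\phi-\phi(\mathbb Es_1,\mathbb E\tau)\ge\frac{\lambda_t}2\Big(\mathbb E\frac{s_1^2}\tau-\frac{(\mathbb Es_1)^2}{\mathbb E\tau}\Big)=\frac{\lambda_t}2\mathbb E\big(\tau\langle e,y-x_t\rangle^2\big).$$
The variable $\xi=\tau\langle a_t,x_t-y\rangle$ is linear in $(s,\tau)$ and has mean zero. Cauchy–Schwarz gives $(\mathbb E|\xi|)^2\le4\,\mathbb E\tau/\lambda_t$. By (F3), $\mathbb E\xi^2\le\epsilon_t\mathbb E\tau/4$.

*Step 3: decrease of $I_t$.* Let $\eta=\xi-\epsilon_t\tau\le1/64$. Then $I_{t+1}/I_t\le\mathbb E(e^\eta\mathbf 1\{y\in S_{t+1}\})$. Since $e^\eta\le1+\eta+\eta^2$ and $\epsilon_t\tau\le1/4$,
$$\mathbb Ee^\eta\le1-\epsilon_t\mathbb E\tau+2\mathbb E\xi^2+2\epsilon_t^2\mathbb E\tau^2\le1.$$
So $I_{t+1}\le I_t$.

If $x_t\notin S_{t+1}$, there is a vector $w$ with $\langle w,y-x_t\rangle<0$ on $S_{t+1}$. The halfspace $\langle w,s-\tau x_t\rangle\ge0$ contains the mean, so (F3) gives $I_{t+1}/I_t\le e^{1/64}(1-1/e)<2/3$. If this happens $M$ times, then
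$$I_{T+1}\le(2/3)^MI_0,\qquad I_0:=\mathrm{vol}(X)\,\bar\tau^{p+1}/(p+1).\tag{7}$$

*Step 4: a lower bound on $I_{T+1}$.* Let $R$ be the regret against $y^*$, and let $y\in y^*+T^{-2}(X-y^*)\subseteq S_{T+1}$. We have
$$\langle a_t,y-x_t\rangle+\tfrac\mu2\|y-x_t\|^2\le f_t(y^*)-f_t(x_t)+T^{-2}.$$
Summing gives $\Gamma_{T+1}(y)\le A-R$, where
$$A=\tfrac12(\lambda_{T+1}-\mu T)+\sum_{t\le T}\epsilon_t+1\le\min\{A_T,45T\}.$$
Therefore
$$I_{T+1}\ge T^{-2p}\,\mathrm{vol}(X)\int_0^{\bar\tau}\tau^pe^{\tau(R-A)}d\tau.$$

First restrict the integral to $\tau\le\bar\tau/T$. Since $A-R\le46T$, we get $I_{T+1}\ge e^{-1}T^{-3p-1}I_0$. With (7), this gives $M\le10p\log(eT)$.

Next, if $R\ge A$, restrict to $\tau\ge\bar\tau/2$. This gives $I_{T+1}\ge\frac12T^{-2p}e^{(R-A)/128}I_0$. With (7), we get $R\le A+256p\log(eT)$. ∎

### C. Proof of Lemma 3

Let $\mathbb B$ be the unit ball, and let $\omega_k$ be the volume of the $k$-dimensional unit ball. Suppose $w=\mathrm{dist}(x_t,S_{t+1})>0$. There is a unit vector $e$ with $\langle e,y-x_t\rangle\le-w$ on $S_{t+1}$. The cap
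$$\{y\in x_t+\mathbb B:\langle e,y-x_t\rangle>1-w\}$$
lies in $S_t+\mathbb B$ and is disjoint from $S_{t+1}+\mathbb B$. It contains a cone of height $w$ and base radius $\sqrt w$, so its volume is at least $\omega_{p-1}w^{(p+1)/2}/p$. The caps for different $t$ are disjoint, and $\mathrm{vol}(S_1+\mathbb B)\le2^p\omega_p\le2^{p+1}\omega_{p-1}$. ∎

### D. Proof of Theorem 1

Consider a copy with $T'\le T$ steps, and let $\Sigma=\sum_t\lambda_tu_t$. Rule (5) gives
$$\lambda_{t+1}-\lambda_t\le\bar\lambda_{t+1}-\bar\lambda_t+\lambda_tu_t/(2W).$$
Hence $\lambda_t\le\bar\lambda_t+\Sigma/(2W)$ for $t\le T'+1$. Also $\sum_t1/\lambda_t\le2\sqrt{WT'}$. Substituting in (4),
$$\mathrm{Reg}_{T'}(\mathbf y)+\Sigma/2\le W+3\sqrt{WT'}.$$
The regret is also at most $T'$, so it is at most $4\sqrt{WT'}$.

The regret is at least $-T'$. With $r=T'/W$, this gives
$$\prod_{t\le T'}\Big(1+\frac{u_t}{2W}\Big)\le\lambda_{T'+1}\le\bar\lambda_{T'+1}+1+3\sqrt r+r\le4+4r\le e^{2\ell}.$$
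Since $u_t/(2W)\le1/12$, taking logarithms yields $\sum_tu_t\le5W\ell$.

By (2), both algorithms have $\|[g_t(x_t)]_+\|^2\le4u_t$. Algorithm 2 also has $\|[g_t(x_t)]_+\|\le L_Tu_t$, where $L_T=4\sqrt\ell(\sqrt p+2\sqrt\ell)$. Sum over the $H$ copies and apply Cauchy–Schwarz. ∎

### E. Proof of Theorem 2

It suffices to treat one copy. The regret bound is immediate from (4). Apply (4) to the first $s$ steps and a sequence attaining $V^*_\Phi$. Since the regret is at least $-s$,
$$\sum_{t\le s}t^cu_t=O(s+s^cV^*_\Phi)\quad\text{for every }s.$$
Cauchy–Schwarz gives $\sum_t\sqrt{u_t}\le(\sum_tt^cu_t)^{1/2}(\sum_tt^{-c})^{1/2}$, which proves the first violation bound.

The same estimate shows that each dyadic block $2^j\le t<2^{j+1}$ contributes $O(2^{j(1-c)}+V^*_\Phi)$ to $\sum_tu_t$. Summing over $j$ and using $v_t\le L_Tu_t$ proves the second. ∎

### F. Proof of Theorem 3

In one copy, let $w_t=\mathrm{dist}(x_t,S_{t+1})$. Then $v_t\le w_t+t^{-2}$. By Lemma 2, at most $M=10p\log(eT)$ of the $w_t$ are nonzero. Hölder's inequality, Lemma 3 and $p^2\le2^{p+1}$ give
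$$\sum_tw_t\le M^{\frac{p-1}{p+1}}\big(p\,2^{p+1}\big)^{\frac2{p+1}}\le8M^{\frac{p-1}{p+1}}.$$
Use (2) and sum over the copies. The regret bounds follow by summing Lemma 2 over the copies. ∎

### G. Proof of Theorem 4

The functions at time $t$ will depend on $x_t$. For a deterministic algorithm, $x_t$ is determined by the earlier functions, so the instance can be fixed in advance. For a randomized algorithm, use $\mathbb Ex_t$ in place of $x_t$; this suffices because the costs are convex and the constraints affine. Functions that are not specified are zero, and unused coordinates of $X$ are fixed at zero.

**(a)** We combine the coordinate game of [6] with geometrically growing costs. Write $x=(z,w)$ and
$$X=\Big\{z\in\mathbb R_+^P:\sum_kz_k\le1\Big\}\times[-d^{-1/2},d^{-1/2}]^d.$$
Phase $k\in[P]$ has $L=\lfloor T/P\rfloor\ge2bd$ steps and cost $16^{k-P}(1-z_k)$.

Call a step *active* if the decision has $z_k\ge3/4$ and the phase has had fewer than $bd$ active steps. Active steps cycle through $j=1,\dots,d$. At such a step, choose $\sigma\in\{\pm1\}$ with $\sigma w_j\le0$ at the current decision, and set
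$$g_t(z,w)=(2z_k-1)d^{-1/2}-\sigma w_j.$$
Then $g_t(x_t)\ge d^{-1/2}/2$, while the origin is feasible. If every phase has $bd$ active steps, the claim follows.

Otherwise, stop after the first phase $k$ with fewer active steps. In that phase the algorithm paid at least $16^{k-P}L/8$. Take the comparator whose $z$ is the $k$-th unit vector and whose $w$ is $d^{-1/2}$ times the sign vector of the current cycle of phase $k$. Before that phase use the first cycle, and fill in missing signs arbitrarily. This comparator is feasible, has variation at most $2(b-1)$, and pays at most $16^{k-P}L/15$ in total. The regret is at least
$$\frac7{120}\,16^{1-P}\,\frac T{2P}>\frac T{2\cdot32^P}\ge R,$$
a contradiction.

**(b)** Let $X=[0,1]$ and $M=\lfloor T/(bPe^P)\rfloor\ge P$. Put $\gamma=P/M\le1$ and $\epsilon=Me^{-P}/4$. Phase $k\in[P]$ has cost $-3^{k-P}x$ and consists of episodes.

Within an episode, let $S$ be the sum of its earlier decisions. If $x_t\ge\gamma(S+\epsilon)$, set $g_t(x)=x$ and end the episode. If this does not happen for $M$ steps, end the episode and call it *quiet*. The point $0$ is always feasible. A phase ends once it has $b$ quiet episodes or its violation reaches $bP/16$. Its violation is therefore at most $bP/16+1\le bP/8$.

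In a quiet episode, $S+\epsilon$ grows by a factor at most $1+\gamma$ per step, so the decisions sum to at most $\epsilon e^{\gamma M}=M/4$. Any other episode has a violation $x\ge\gamma\epsilon=Pe^{-P}/4$, and its decisions sum to at most $2x/\gamma$. Thus the decisions in a phase sum to at most $bM/2$. A phase has at most $b+be^P/2\le be^P$ episodes, so all $P$ phases fit into $T$ steps.

Suppose that some phase $k$ reaches $b$ quiet episodes, and stop there. Take the comparator equal to 1 during these episodes and after the last of them, and equal to 0 otherwise. It is feasible and has variation at most $2b-1$. The regret is at least
$$3^{k-P}bM\Big(1-\frac12\cdot\frac32\Big)>\frac T{8P(3e)^P}\ge\frac T{16^P}\ge R,$$
a contradiction. So every phase has violation at least $bP/16$.

**(c)** The layered points and geometric phases follow [11]. We visit the points so that consecutive ones are close, as in [12]. This allows a constant ratio between phase lengths, which removes the $\log\log T$.

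Let $X=[0,1]^p$, $h=1/N$ and $P=N^{p+1}$. Enumerate
$$\{0,\dots,N-1\}^{p-1}\times\{0,\dots,N^2-1\}$$
as $(z_k,l_k)$, $k\in[P]$, so that $l_k$ is nondecreasing and consecutive pairs differ by one in a single entry. To do so, traverse one layer along a snake path and the next layer in reverse. Append $(z_{P+1},l_{P+1})=(z_P,N^2)$. Define
$$e_k=\Big(hz_k,\ \frac{h^2(\|z_k\|^2+l_k)}p\Big)\in X,$$
$$\phi_k(x)=px_p-2h\langle z_k,(x_1,\dots,x_{p-1})\rangle+h^2(\|z_k\|^2-l_k).$$
Then $|\phi_k|\le2p$ on $X$, and $\phi_k(e_j)=h^2(\|z_j-z_k\|^2+l_j-l_k)$. In particular $\phi_k(e_k)=0$, and for $j>k$,
$$h^2\le\phi_k(e_j)\le h^2(j-k)^2,\qquad\|e_j-e_k\|\le2h(j-k).$$

Let $L=\lceil pP^2R\rceil$. Phase $k$ has cost $\phi_k(x)+\|x-e_k\|^2$. At the first step with $\phi_k(x_t)\le h^2/2$, set $g_t=h^2-\phi_k$ and end the phase. Allow at most $32^kL$ steps for this. These allowances sum to at most $2\cdot32^PL\le8pR\cdot64^P\le T$.

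Suppose that phase $k$ uses up its allowance without ending. Then use the cost $\|x-e_k\|^2$ until time $T$. The point $e_k$ satisfies all constraints, and its total cost is at most
$$\sum_{i<k}32^iL\cdot5h^2(k-i)^2\le32^kLh^2/4.$$
The algorithm pays at least $32^kLh^2/2$ in phase $k$. Its cost is negative only at the last step of an earlier phase, where it is at least $-2p$. The regret is thus at least $8Lh^2-2pP>R$, a contradiction.

So all $P$ phases end with a violation of at least $h^2/2$. After them, use the cost $\|x-e_{P+1}\|^2$. The point $e_{P+1}$ satisfies all constraints, and $\sum_tg_t(x_t)\ge Ph^2/2=N^{p-1}/2$. ∎
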